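\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}

\title{Affine space charts and flexibility under blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that blowups with nonsingular centres preserve neither Gromov's class $\A$ nor local stable flexibility. In particular, the blowup of $\C^3$ along a nonsingular curve need not be covered by affine spaces. We also show that a blowup of a locally stably flexible manifold becomes locally flexible after multiplication by an affine space.
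\end{abstract}

\section{Introduction}
All varieties below are irreducible, separated and defined over $\C$, and the words open and closed refer to the Zariski topology. A \emph{manifold} is a nonsingular variety. A closed subset is \emph{thin} if its codimension is at least two. The centre of a blowup is always assumed to be closed and nonsingular.

We write $\Ga$ for the additive group of $\C$. The \emph{velocity} of an action of $\Ga$ or $\C^\ast$ is the vector field generating it. On an affine variety $Y$, the velocities of $\Ga$-actions are the locally nilpotent derivations of the ring $\OO(Y)$ of regular functions.

We study the effect of a blowup on several classes of manifolds which come from Oka theory.
\begin{defi}
A manifold of dimension $n$ is of \emph{class $\A_0$} if it is covered by open subsets isomorphic to $\C^n$. It is of \emph{class $\A$} if it is the complement of a thin subset in a manifold of class $\A_0$.

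A manifold $X$ is \emph{elliptic} if some vector bundle over $X$ admits a morphism to $X$ which is the identity on the zero section and whose restriction to each fibre is a submersion at the origin.
\end{defi}

\begin{defi}
A quasi-affine manifold $Y$ is \emph{flexible} if each of its tangent spaces is spanned by velocities of $\Ga$-actions on $Y$ (see \cite{AFKKZ,FKZ}). It is \emph{stably flexible} if $Y\times\C^N$ is flexible for some $N$.

A manifold is \emph{locally flexible}, respectively \emph{locally stably flexible}, if it is covered by flexible, respectively stably flexible, quasi-affine open subsets.
\end{defi}

These properties form a chain (see \cite{Gromov,KKT,KZsub}):
\[
\text{class }\A\ \Longrightarrow\ \text{locally flexible}\ \Longrightarrow\ \text{locally stably flexible}\ \Longrightarrow\ \text{elliptic}.
\]
The following theorem is due to L\'arusson and Truong \cite{LT} for class $\A$, and to Kaliman, Kutzschebauch and Truong \cite{KKT} in general. Both papers speak of subellipticity, which is equivalent to ellipticity by \cite{KZsub}.
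\begin{thm}\label{thm_known}
If a manifold is of class $\A$, or more generally locally stably flexible, then each of its blowups is elliptic.
\end{thm}

Since the conclusion is weaker than the assumption, the theorem cannot be iterated. In the introduction of \cite{KKT} the authors ask how the classes themselves behave under blowups. For the two classes in the assumption of Theorem \ref{thm_known}, the problem reads:
\begin{que}\label{main_que}
Is class $\A$ preserved by blowups? Is the class of locally stably flexible manifolds preserved by blowups?
\end{que}

The earlier results point towards a positive answer. Gromov proved that class $\A$ is preserved by blowups of points \cite[3.5.D$''$]{Gromov}, and class $\A_0$ is preserved when the centre is linear in the charts \cite{APS}. Moreover, if arbitrary open subsets of $\C^n$ are allowed as charts, then by an argument of Bogomolov the resulting class is preserved by all blowups (\cite[3.5.E]{Gromov}, \cite{BB}).

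We show that both parts of Question \ref{main_que} have a negative answer. The genus of an affine curve means the genus of its nonsingular projective model.
\begin{thm}\label{thm_A}
Let $Z\subset\C^3$ be a closed nonsingular irreducible curve of genus at least two. Assume that some open subset of $\Bl_Z\C^3$ meeting the exceptional divisor is isomorphic to the complement of a thin subset of $\C^3$. Then $Z$ is isomorphic to a closed curve in $\C^2$.
\end{thm}

\begin{cor}
There exists a blowup of $\C^3$ which is not of class $\A$. Hence neither $\A_0$ nor $\A$ is preserved by blowups.
\begin{proof}
Let $Z$ be obtained from a nonsingular projective curve of genus two by removing a point $z$ which is not a Weierstrass point. A regular $1$-form without zeros on $Z$ would have divisor $2z$, so there is no such form. Closed nonsingular curves in $\C^2$ do carry one, so $Z$ is not isomorphic to any of them. Like every nonsingular affine curve, $Z$ admits a closed embedding in $\C^3$, and Theorem \ref{thm_A} applies.
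\end{proof}
\end{cor}

For the second class, blowing up a point of a surface is enough:
\begin{thm}\label{thm_B}
The surface
\[
X=\{(a,b,c)\in\C^3\setminus\{0\}: a^2+b^3+c^5=0\}
\]
is stably flexible, but its blowup at any point is not locally stably flexible.
\end{thm}

By Theorem \ref{thm_known}, this blowup also shows that the last implication in the chain is strict. The obstruction disappears after multiplication by an affine space:
\begin{thm}\label{thm_C}
The class of manifolds $X$ such that $X\times\C^N$ is locally flexible for some $N$ is preserved by blowups. It contains all locally stably flexible manifolds.
\end{thm}

We do not decide whether ellipticity itself is preserved by all blowups (see \cite{KZcubic} for a discussion of this problem), and our counterexamples are not complete varieties.

Theorem \ref{thm_A} is a statement about affine modifications of $\C^3$ which are again isomorphic to $\C^3$. These were studied in \cite{KVZ} under the assumption that the divisor of the modification is a cylinder over a plane curve. Here the divisor is arbitrary, and the main step is to construct a $\Ga$-action preserving it out of a holomorphic form on the centre. We then apply theorems of Miyanishi \cite{Miyanishi} and Bonnet \cite{Bonnet}. The other two theorems rest on a criterion for stable flexibility in terms of cylinders, which is a relative of Perepechko's criterion for affine cones \cite{Perepechko}. The fact that extra variables can create $\Ga$-actions moving a rigid surface was discovered by Dubouloz \cite{Dubouloz}.

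\section{Charts in blowups of space curves}
This section is devoted to Theorem \ref{thm_A}. We first collect what we need about differential forms and $\Ga$-actions.

A regular $k$-form on a manifold $U$ is \emph{logarithmic} if it has at most logarithmic poles along the boundary of a simple normal crossing compactification of $U$. It then has at most a logarithmic pole at the generic point of every prime divisor of every manifold birational to $U$. The latter property is shared by $dg/g$ for each nonzero rational function $g$, and it passes to exterior products. For a form of top degree it means that all poles are simple. By \cite[\S3.2]{Deligne}, logarithmic $k$-forms are closed, and taking cohomology classes identifies them with the piece $F^kH^k(U,\C)$ of the Hodge filtration.

\begin{lem}\label{lem_residue}
Let $S\subset\C^3$ be a closed nonsingular surface. Every logarithmic $1$-form on $S$ is the residue of a logarithmic $2$-form on $\C^3\setminus S$.
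\begin{proof}
Since $H^2(\C^3)=H^3(\C^3)=0$, the Gysin sequence shows that the residue map $H^2(\C^3\setminus S)\to H^1(S)(-1)$ is an isomorphism of mixed Hodge structures. Hence it maps $F^2H^2(\C^3\setminus S,\C)$ onto $F^1H^1(S,\C)$.
\end{proof}
\end{lem}

\begin{defi}
A \emph{cylinder} in a manifold is a nonempty open subset together with an isomorphism onto a product $B\times\C$, where $B$ is affine. Its \emph{direction} is the vector field $\partial/\partial t$, where $t$ is the coordinate on $\C$.
\end{defi}

The next observation is the classical local slice construction.
\begin{obs}\label{obs_slice}
Let $\partial$ be the velocity of a nontrivial $\Ga$-action on a quasi-affine manifold $Y$. Then $Y$ contains a cylinder with direction $\partial$. If $Y$ is affine, then $\C(Y)$ is purely transcendental over the field of fractions of $\ker\partial$.
\begin{proof}
The derivation $\partial$ of $\OO(Y)$ is nonzero and locally nilpotent, so there is a function $a$ such that $b:=\partial a\neq0$ and $\partial b=0$. The action defines an isomorphism $\{a=0,\ b\neq0\}\times\C\to\{b\neq0\}$, under which $t=a/b$. Now pass to an affine open subset of the first factor. In the affine case we get $\OO(Y)_b=(\ker\partial)_b[a]$.
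\end{proof}
\end{obs}

\begin{thm}[Miyanishi \cite{Miyanishi}, Bonnet \cite{Bonnet}]\label{thm_MB}
The kernel of a nonzero locally nilpotent derivation of $\OO(\C^3)$ is a polynomial ring $\C[p,q]$ in two variables, and the mapping $(p,q):\C^3\to\C^2$ is surjective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Let $\sigma:X\to\C^3$ be the blowup, $E$ its exceptional divisor, and $V\subset X$ the open subset from the statement. Put $R:=\C[x,y,z]$ and let $I\subset R$ be the ideal of $Z$.

\begin{claim}
There is an irreducible polynomial $f\in I$ such that the affine chart $W:=\operatorname{Spec}R[I/f]$ of $X$ contains $V$ and is isomorphic to $\C^3$.
\begin{proof}
We have $\OO(V)^\ast=\C^\ast$ and $\Pic V=0$. Therefore the prime divisors contained in $X\setminus V$ form a basis of $\Pic X=\mathbb{Z}[E]$. So there is exactly one of them, say $\widetilde D$. It differs from $E$, hence it is the strict transform of the zero set of an irreducible polynomial $f$. If $m$ is the multiplicity of $f$ along $Z$, then $\widetilde D\sim-mE$, which forces $m=1$.

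It follows that $X\setminus\widetilde D$ is the chart $W$ on which $f$ generates $I\OO_X$. The set $W\setminus V$ is thin, so $\OO(W)=\OO(V)$ is a polynomial ring in three variables.
\end{proof}
\end{claim}

Write $D\subset\C^3$ for the zero set of $f$, and put $S:=E\cap W$. The surface $S$ is nonsingular and irreducible, it dominates $Z$, and it is the zero scheme of $f$ in $W$. We identify $U:=W\setminus S$ with $\C^3\setminus D$.

Fix an isomorphism $W\cong\C^3$. Let $\deg$ be the corresponding degree function on $\OO(W)\supset R$, and let $H$ be the plane at infinity of $W$. The Jacobian of $\sigma$ vanishes to order one along $E$, so
\[
\omega:=\frac{dx\wedge dy\wedge dz}{f}
\]
is regular and has no zeros on $W$. It is thus a constant multiple of the standard volume form of $W$, and has a pole of order four along $H$.

Let $\overline Z$ be the nonsingular projective model of $Z$. For each nonzero regular $1$-form $\alpha$ on $\overline Z$, Lemma \ref{lem_residue} gives a logarithmic $2$-form $\theta_\alpha$ on $U$ whose residue along $S$ is the pullback of $\alpha$. This residue is nonzero. Fix one of these forms, call it $\theta$, and define a nonzero derivation $\partial$ of $\C(x,y,z)$ by
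\begin{equation}\label{eq_derivation}
(\partial g)\,\omega=dg\wedge\theta.
\end{equation}
Equivalently, $\theta$ is the contraction of $\omega$ with $\partial$.

\begin{claim}
The derivation $\partial$ preserves $R$, is locally nilpotent on it, and satisfies $\partial f=0$.
\begin{proof}
The form $\theta$ has at most a simple pole along $D$, so $f\theta$ is regular on the original $\C^3$. Multiplying \eqref{eq_derivation} by $f$, we see that $\partial R\subset R$.

For $g\neq0$, the form
\begin{equation}\label{eq_log}
\frac{\partial g}{g}\,\omega=\frac{dg}{g}\wedge\theta
\end{equation}
has at most a simple pole along $H$. Hence $\deg\partial g\leq\deg g-3$. Nonzero elements of $R$ have nonnegative degree, so $\partial$ is locally nilpotent on $R$.

For $g=f$, the form \eqref{eq_log} has at most a simple pole along $D$ as well. As $\omega$ already has a pole there, $f$ divides $\partial f$ in $R$. Comparing degrees gives $\partial f=0$.
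\end{proof}
\end{claim}

By Theorem \ref{thm_MB}, the kernel of $\partial$ in $R$ is a polynomial ring $\C[p,q]$. Thus $f=P(p,q)$ for an irreducible polynomial $P$. Let $\Gamma\subset\C^2$ be the zero set of $P$. The mapping $\pi:=(p,q)$ sends $D$, and in particular $Z$, into $\Gamma$.

\begin{claim}\label{claim_onto}
The curve $\Gamma$ is nonsingular and $\pi(Z)=\Gamma$.
\begin{proof}
We first check that $\pi$ is not constant on $Z$. If we had $\partial I\subset I$, then $\partial$ would preserve $R[I/f]$, and $\theta$ would be regular along $S$. So $Z$ is not invariant under the action generated by $\partial$, and the orbits meeting $Z$ fill a dense subset of the invariant surface $D$. Suppose that $\pi$ takes a constant value $(p_0,q_0)$ on $Z$. Then it does so on $D$, and $f$ divides both $p-p_0$ and $q-q_0$ in $R$. The quotients lie in the kernel of $\partial$, so $P$ divides both $p-p_0$ and $q-q_0$ in $\C[p,q]$. This is impossible. Hence $\pi(Z)$ is dense in $\Gamma$.

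The derivation $f\partial$ preserves $\OO(W)=R[I/f]$ and is locally nilpotent on it. An element of its kernel has the form $Q(p,q)/f^k$, where $k=0$ or $P\nmid Q$. If $k>0$, then regularity on $W$ forces $Q(p,q)$ to vanish on $S$, so $Q$ vanishes on $\Gamma$, a contradiction. The kernel is therefore again $\C[p,q]$.

Theorem \ref{thm_MB}, applied now to $W$, shows that $\pi\circ\sigma:W\to\C^2$ is surjective. The preimage of $\Gamma$ is $S$, so $S$ maps onto $\Gamma$, and so does $Z$. Finally, the differential of $f=P\circ\pi\circ\sigma$ does not vanish at any point of $S$. Hence $dP$ does not vanish at any point of $\Gamma$.
\end{proof}
\end{claim}

\begin{claim}\label{claim_bir}
The morphism $\pi:Z\to\Gamma$ is birational.
\begin{proof}
Take any nonzero regular $1$-form $\alpha$ on $\overline Z$, and let $g$ be $p$ or $q$. The $3$-form $\frac{dg}{g}\wedge\theta_\alpha$ is logarithmic on $U\cap\{g\neq0\}$. This set is invariant under our action, so by Observation \ref{obs_slice} it contains a cylinder $B\times\C$. A nonzero regular $3$-form on $B\times\C$ has a pole of order at least two along $B\times\{\infty\}$. Therefore $dp\wedge\theta_\alpha=dq\wedge\theta_\alpha=0$, that is,
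\[
\theta_\alpha=h\,dp\wedge dq
\]
for a rational function $h$. Since $\theta_\alpha$ is closed, $h$ is algebraic over $\C(p,q)$. By Observation \ref{obs_slice} it belongs to $\C(p,q)$.

On the plane we can write
\[
h\,dp\wedge dq=P^k\,\frac{dP}{P}\wedge\beta,
\]
where $k\in\mathbb{Z}$ and $\beta$ is a rational $1$-form whose restriction to $\Gamma$ is defined and nonzero. The pullback of $\beta$ to $S$ is nonzero, and $\theta_\alpha$ has a pole of order exactly one along $S$. Hence $k=0$. Taking residues, we find that $\alpha$ is the pullback of $\beta|_\Gamma$.

Under a finite morphism of nonsingular projective curves, a $1$-form with a pole pulls back to a $1$-form with a pole. Thus every regular $1$-form on $\overline Z$ comes from a regular $1$-form on the projective model of $\Gamma$. The two curves then have the same genus. As it is at least two, the Riemann--Hurwitz formula shows that the degree of $Z\to\Gamma$ is one.
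\end{proof}
\end{claim}

By Claims \ref{claim_onto} and \ref{claim_bir}, $Z\to\Gamma$ is a surjective birational morphism of nonsingular curves, hence an isomorphism.
\end{proof}

Plane curves do occur here. If $Z=\{z=P(x,y)=0\}$, then the charts given by $f=P(x+az,y+bz)$ for $a,b\in\C$ are isomorphic to $\C^3$ and cover the blowup.

\section{From cylinders to group actions}
The direction of a cylinder usually has no nonzero multiple which generates a $\Ga$-action on the whole manifold. In this section we show that on a quasi-affine manifold this can be repaired by adding variables. We use a form of Whitehead's lemma on unimodular rows:

\begin{lem}\label{lem_swap}
Let $Y$ be an affine variety and let $g_1,\dots,g_r\in\OO(Y)$ have no common zeros. Denote by $(u_1,\dots,u_r,s)$ the coordinates on $\C^{r+1}$ and put $g:=\sum g_iu_i$. Then some automorphism of $Y\times\C^{r+1}$ over $Y$ interchanges the functions $g$ and $s$. In particular, the open subset $\{g\neq0\}$ is isomorphic over $Y$ to $Y\times\C^r\times\C^\ast$, with $g$ as the last coordinate.
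\begin{proof}
Choose $h\in\OO(Y)^r$ with $\sum g_ih_i=1$. The mapping
\[
(u,s)\mapsto(u+(s-g)h,\ g)
\]
is an involution with the required property.
\end{proof}
\end{lem}

\begin{defi}
Let $V$ be a manifold. A vector $v\in T_xV$ is \emph{ruled} if for some $M$ there is a cylinder in $V\times\C^M$ whose direction, at some point lying over $x$, projects to $v$.
\end{defi}

\begin{lem}\label{lem_extension}
Let $V$ be a quasi-affine manifold and let $v\in T_xV$ be ruled. For all large $N$ there is a $\Ga$-action on $V\times\C^N$ whose velocity at $(x,0)$ projects to $v$.
\begin{proof}
Let $Y\subset V\times\C^M$ be the cylinder and $y\in Y$ the point given by the definition. Embed $V\times\C^M$ as an open subset in an affine variety $\overline V$, and let $g_1,\dots,g_r$ generate the ideal of $\overline V\setminus Y$. Put $g:=\sum g_iu_i$ and $T:=\OO(\overline V\times\C^{r+1})$.

Extend the direction of $Y$ trivially to $Y\times\C^{r+1}$ and conjugate it by the automorphism from Lemma \ref{lem_swap}. We obtain a locally nilpotent derivation $\partial$ which projects to the direction of $Y$ and satisfies $\partial g=0$. The subset $\{g\neq0\}$ of $\overline V\times\C^{r+1}$ lies in $Y\times\C^{r+1}$, so $\partial$ is a locally nilpotent derivation of $T_g$.

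As $T$ is finitely generated, $g^m\partial(T)\subset gT$ for large $m$. Thus $g^m\partial$ generates an action on $\overline V\times\C^{r+1}$ which fixes $\{g=0\}$ pointwise. In particular, the action preserves $V\times\C^{M+r+1}$. Its velocity at a point over $y$ with $g=1$ projects to $v$. We move this point to $(x,0)$ by a translation and let $\Ga$ act trivially on any further variables.
\end{proof}
\end{lem}

Suppose that the velocities of some actions of $\Ga$ and $\C^\ast$ span every tangent space of a manifold. By composing the actions one sees that all orbits of the automorphism group are open, so this group is transitive. Together with Observation \ref{obs_slice}, this shows that on a flexible manifold the ruled vectors span every tangent space. The following converse is the criterion we need.

\begin{prop}\label{prop_criterion}
Let $V$ be a quasi-affine manifold with an action of $\C^\ast$, possibly trivial. Assume that the ruled vectors together with the velocity of this action span every tangent space of $V$, and that the ruled vectors alone span at least one. Then $V$ is stably flexible.
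\begin{proof}
Spanning the tangent space is an open condition on the point. So Lemma \ref{lem_extension} provides a number $N$ and finitely many $\Ga$-actions on $V\times\C^N$ whose velocities at the points $(x,0)$, projected to $V$, can replace the ruled vectors in both assumptions. We add the translations of $\C^N$, and the conjugates of our actions by these translations.

Now the velocities of $\Ga$-actions and of the $\C^\ast$-action span every tangent space of $V\times\C^N$, so its automorphism group is transitive. The velocities of $\Ga$-actions alone span one tangent space, and hence all of them.
\end{proof}
\end{prop}

\section{The icosahedral surface}
We now prove Theorem \ref{thm_B}. Let $G\subset\SL_2(\C)$ be the binary icosahedral group. It has order $120$, it acts freely on $\C^2\setminus\{0\}$, and each of its orbits in $\PP^1$ has at least $12$ points. By Klein's description of its invariants, the surface $X$ from the theorem is the quotient of $\C^2\setminus\{0\}$ by $G$.

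\begin{prop}\label{prop_stably}
The surface $X$ is stably flexible.
\begin{proof}
We use the fibre product trick of Danielewski \cite{Danielewski}. The affine manifold $Y:=G\backslash\SL_2(\C)$ is flexible, since $\SL_2(\C)$ acts transitively on it and nilpotent matrices span the Lie algebra. The first column of a matrix defines a principal $\Ga$-bundle $Y\to X$. Consider also the affine open subset
\[
\Omega:=\{au_1+bu_2+cu_3\neq0\}\subset X\times\C^3.
\]
Principal $\Ga$-bundles over affine varieties are trivial. This fact and Lemma \ref{lem_swap} give isomorphisms over $X$:
\[
\Omega\times\C^2\cong(Y\times_X\Omega)\times\C\cong Y\times\C^3\times\C^\ast.
\]
Hence ruled vectors of $Y$ project to ruled vectors of $X$. As $Y\to X$ is a surjective submersion, Proposition \ref{prop_criterion} applies.
\end{proof}
\end{prop}

The obstruction on the blowup comes from a degree estimate.
\begin{lem}\label{lem_degree}
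Let $f\in\C[x,y]$ be a squarefree polynomial whose zero set is $G$-invariant and has multiplicity $m\geq1$ at some point other than the origin. Let $\varphi=(A,B):\C^2\to\C^2$ be a dominant polynomial mapping with Jacobian $J$. Then $f\circ\varphi$ does not divide $J^m$.
\begin{proof}
Let $d$ be the degree of $f$ and $f_d$ its leading form. The roots of $f_d$ form a $G$-invariant divisor on $\PP^1$. Hence $d\geq12$, and each root has multiplicity at most $d/12$. B\'ezout's theorem, applied to $f$ and its general directional derivative, gives $120m(m-1)\leq d(d-1)$. Therefore
\begin{equation}\label{eq_m}
m<1+\frac d{10}<\frac d5.
\end{equation}

Put $h:=\max(\deg A,\deg B)$. For every polynomial $Q$, the products $J\cdot(Q_x\circ\varphi)$ and $J\cdot(Q_y\circ\varphi)$ are the Jacobians of $(Q\circ\varphi,B)$ and $(A,Q\circ\varphi)$. So differentiating $Q$ raises $\deg(Q\circ\varphi)$ by at most $h$.

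Let $w\in\C^2$ be a nonzero value of the homogeneous part of $\varphi$ of degree $h$, and let $j\leq d/12$ be the order of vanishing of $f_d$ at $w$. Some partial derivative $Q$ of $f$ of order $j$ has degree $d-j$ and a leading form which does not vanish at $w$. Consequently
\[
(d-j)h=\deg(Q\circ\varphi)\leq\deg(f\circ\varphi)+jh,
\]
and $\deg(f\circ\varphi)\geq\frac56dh$. On the other hand, $\deg J^m<2mh<\frac25dh$ by \eqref{eq_m}. As $J\neq0$, the lemma follows.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The first assertion is Proposition \ref{prop_stably}. Let $X'$ be the blowup of $X$ at a point, with exceptional curve $E$. Suppose that a stably flexible quasi-affine open subset $V\subset X'$ meets $E$.

Some regular function on $V$ is nonconstant on $V\cap E$. Since $E$ is complete, the polar divisor of this function has a component $\Delta\neq E$ which meets $E$. This component is disjoint from $V$.

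Let $\widetilde X$ be the blowup of $\C^2\setminus\{0\}$ along the orbit lying over the chosen point. It is a finite \'etale cover of $X'$. The preimage $\widetilde\Delta$ of $\Delta$ is the strict transform of the zero set of a polynomial $f$ as in Lemma \ref{lem_degree}, of multiplicity $m\geq1$ along the orbit. The form $(dx\wedge dy)^{\otimes m}/f$ has order zero along the exceptional curves, so it is regular on $\widetilde X\setminus\widetilde\Delta$.

Composing $\Ga$-actions on $V\times\C^N$ and projecting to $V$, we get a morphism from an affine space to $V$ which is a submersion at the origin. Its restriction to a suitable plane is dominant. The plane is simply connected, so the restriction lifts to a morphism $\C^2\to\widetilde X\setminus\widetilde\Delta$. Let $\varphi:\C^2\to\C^2$ be the composition of this lift with the blowdown, and let $J$ be its Jacobian. Pulling back the above form shows that $J^m/(f\circ\varphi)$ is a polynomial, contrary to Lemma \ref{lem_degree}.
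\end{proof}

\section{On products with affine spaces}
It remains to prove Theorem \ref{thm_C}. We do not know whether class $\A$ behaves in the same way:
\begin{que}
Let $X'$ be a blowup of $\C^n$. Is $X'\times\C^N$ of class $\A$ for some $N$?
\end{que}

For flexibility, smaller affine spaces suffice. We obtain them by carrying out Gromov's construction of charts on a blowup of points in a family.

Fix a flexible manifold $Y$ and a closed nonsingular subvariety $Z\subset Y$ of codimension $c\geq2$. Let $Y'$ be the blowup of $Y$ along $Z$ and $E$ its exceptional divisor. By a \emph{chart} we now mean an open subset $B\times\C^c\subset Y'\times\C^N$, with $B$ affine, together with a generator $p$ of the ideal of $E\times\C^N$ on it. The sets $\{b\}\times\C^c$ are its \emph{fibres}.

\begin{lem}\label{lem_charts}
There exists $N$ such that for every $y'\in Y'$ one can find $t_0\in\C^N$ with the following properties:
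\begin{enumerate}
\item the tangent spaces at $(y',t_0)$ to fibres of charts, projected to $Y'$, span $T_{y'}Y'$;
\item if $y'\in E$, then there are two charts around $(y',t_0)$, with generators $p$ and $p'$, and a vector $\xi$ tangent at this point to the fibres of both, such that $\xi(p/p')\neq0$.
\end{enumerate}
\begin{proof}
Choose $N$ actions of $\Ga$ whose velocities span all tangent spaces of $Y$. Denote their composition by $\varphi_t$, where $t\in\C^N$, and put
\[
\Sigma:=\{(x,t)\in Y\times\C^N:\varphi_t(x)\in Z\}.
\]
The automorphism $(x,t)\mapsto(\varphi_t(x),t)$ maps $\Sigma$ onto $Z\times\C^N$. We use it to identify $\Bl_\Sigma(Y\times\C^N)$ with $Y'\times\C^N$.

Let $\Sigma_\infty$ be the boundary of $\Sigma$ in $Y\times\PP^N$. Over a dense open subset $Y_0\subset Y$, the variety $\Sigma$ is smooth of relative dimension $N-c$, and the fibres of $\Sigma_\infty$ have dimension less than $N-c$.

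Let $y\in Y$ be the image of $y'$. The mapping $t\mapsto\varphi_t^{-1}(y)$ is dominant, so for general $t_0$ the point $x_0:=\varphi_{t_0}^{-1}(y)$ lies in $Y_0$. We may also assume that $t\mapsto\varphi_t(x_0)$ is a submersion at $t_0$, because this condition is open and holds for $t_0=0$. The point $e:=(y',t_0)$ lies in the fibre
\[
F:=\Bl_{\Sigma_{x_0}}\C^N
\]
over $x_0$. The projection $F\to Y'$ is a submersion at $e$, since blowups commute with smooth base change.

Let $\Pi\subset\C^N$ be a general affine subspace of dimension $c$ through $t_0$. It meets $\Sigma_{x_0}$ transversally, by Bertini's theorem, and its projective closure misses the fibre of $\Sigma_\infty$ over $x_0$. Write $\C^N=\C^{N-c}\times\C^c$ so that $\{x_0\}\times\Pi$ is the fibre over a point $b_0\in Y\times\C^{N-c}$. The condition at infinity makes $\Sigma$ finite over an affine neighbourhood $B$ of $b_0$. By transversality, we can choose $B$ so that $\Sigma$ is also \'etale over it.

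Choose linear coordinates $\ell,\ell_2,\dots,\ell_c$ on $\C^c$ such that $\ell$ is injective on $(\Pi\cap\Sigma_{x_0})\cup\{t_0\}$. If $y'\in E$, then $e$ corresponds to a line in $T_{t_0}\Pi$, and we also require $d\ell$ to be nonzero on this line. After shrinking $B$, Nakayama's lemma shows that $\ell$ generates the coordinate ring of $\Sigma$ over $B$. The ideal of $\Sigma$ in $B\times\C^c$ is then
\[
\bigl(p(\ell),\ \ell_2-k_2(\ell),\ \dots,\ \ell_c-k_c(\ell)\bigr)
\]
for some $p,k_j\in\OO(B)[\ell]$, with $p$ monic. The part of the blowup on which $p$ generates this ideal is isomorphic to $B\times\C^c$, with coordinates $\ell$ and $(\ell_j-k_j)/p$. It is a chart containing $e$, and its fibre through $e$ is open in the strict transform $\widetilde\Pi\subset F$ of $\Pi$.

For (1), it is now enough to check that the spaces $T_e\widetilde\Pi$ span $T_eF$ as $\Pi$ varies. This is clear if $y'\notin E$. Otherwise each of them contains the kernel of the derivative of $F\to\C^N$ at $e$, and maps onto the line in $T_{t_0}\Pi$ corresponding to $e$. These are general lines with the given direction normal to $\Sigma_{x_0}$, so they span the image of that derivative.

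For (2), keep $\Pi$ fixed and take two non-proportional admissible coordinates $\ell$ and $\ell'$. On the exceptional $\PP^{c-1}\subset\widetilde\Pi$ through $e$, the function $p/p'$ is a nonzero multiple of the quotient of the linear forms $d\ell$ and $d\ell'$. Its differential at $e$ is therefore nonzero.
\end{proof}
\end{lem}

\begin{prop}\label{prop_product}
The manifold $Y'\times\C^M$ is locally flexible for all large $M$.
\begin{proof}
As $Y$ is quasi-affine, the ideal sheaf of $Z$ is generated by some $g_1,\dots,g_r\in\OO(Y)$. Put $g:=\sum g_iu_i$, and let $V\subset Y'\times\C^r$ be the open subset on which $g$ generates the ideal of $E\times\C^r$. It is affine over $Y\times\C^r$, hence quasi-affine. It maps onto $Y'$, so its translates cover $Y'\times\C^r$. It therefore suffices to prove that $V$ is stably flexible. We apply Proposition \ref{prop_criterion} to the action of $\C^\ast$ which rescales $u$.

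Fix $(y',u)\in V$. Let $L\subset\C^r$ be the hyperplane whose complement is the fibre of $V$ over $y'$. Take a chart $B\times\C^c$ around the point $(y',t_0)$ from Lemma \ref{lem_charts}. The functions $g_i/p$ have no common zeros on it. By Lemma \ref{lem_swap}, the part of $V\times\C^N\times\C$ lying over the chart is isomorphic to
\[
B\times\C^c\times\C^r\times\C^\ast,
\]
with $g/p$ as the last coordinate. Consequently, a tangent vector which annihilates $g/p$, and whose image in the chart is tangent to a fibre, projects to a ruled vector of $V$.

Thus the span of the ruled vectors at $(y',u)$ contains $L$, and by Lemma \ref{lem_charts}(1) it maps onto $T_{y'}Y'$. The velocity of the $\C^\ast$-action is the vector $u\notin L$, so together they span the tangent space.

Finally, let $y'\in E$. The vector $\xi$ from Lemma \ref{lem_charts}(2) has one lift annihilating $g/p$ and another annihilating $g/p'$. Since $\xi(p/p')\neq0$, the two resulting ruled vectors differ by an element of $\C^r\setminus L$. So at such a point the ruled vectors alone span the tangent space.
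\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Assume that $X\times\C^N$ is locally flexible, and let $Z\subset X$ be the centre of a blowup. The components of $Z$ are disjoint and can be blown up one at a time, so we may assume that $Z$ is irreducible and of codimension at least two. Cover $X\times\C^N$ by finitely many flexible open subsets, and apply Proposition \ref{prop_product} to those which meet $Z\times\C^N$. It follows that $\Bl_ZX\times\C^{N+M}$ is locally flexible for large $M$.

For the last assertion, cover a locally stably flexible manifold by finitely many stably flexible open subsets, and choose one $N$ which works for all of them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013).

\bibitem{APS} I.~Arzhantsev, A.~Perepechko and H.~S\"u\ss, \emph{Infinite transitivity on universal torsors}, J. Lond. Math. Soc. 89 (2014).

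\bibitem{BB} F.~Bogomolov and C.~B\"ohning, \emph{On uniformly rational varieties}, Amer. Math. Soc. Transl. Ser. 2, vol. 234 (2014).

\bibitem{Bonnet} P.~Bonnet, \emph{Surjectivity of quotient maps for algebraic $(\C,+)$-actions and polynomial maps with contractible fibres}, Transform. Groups 7 (2002).

\bibitem{Danielewski} W.~Danielewski, \emph{On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{Dubouloz} A.~Dubouloz, \emph{Rigid affine surfaces with isomorphic $\mathbb{A}^2$-cylinders}, Kyoto J. Math. 59 (2019).

\bibitem{FKZ} H.~Flenner, S.~Kaliman and M.~Zaidenberg, \emph{A Gromov--Winkelmann type theorem for flexible varieties}, J. Eur. Math. Soc. 18 (2016).

\bibitem{Gromov} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989).

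\bibitem{KKT} S.~Kaliman, F.~Kutzschebauch and T.~T.~Truong, \emph{On subelliptic manifolds}, Israel J. Math. 228 (2018), arXiv:1611.01311.

\bibitem{KVZ} S.~Kaliman, S.~V\'en\'ereau and M.~Zaidenberg, \emph{Simple birational extensions of the polynomial algebra $\C^{[3]}$}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{KZsub} S.~Kaliman and M.~Zaidenberg, \emph{Gromov ellipticity and subellipticity}, Forum Math. 36 (2024), arXiv:2301.03058.

\bibitem{KZcubic} S.~Kaliman and M.~Zaidenberg, \emph{Algebraic Gromov's ellipticity of cubic hypersurfaces}, arXiv:2402.04462.

\bibitem{LT} F.~L\'arusson and T.~T.~Truong, \emph{Algebraic subellipticity and dominability of blow-ups of affine spaces}, Doc. Math. 22 (2017).

\bibitem{Miyanishi} M.~Miyanishi, \emph{Normal affine subalgebras of a polynomial ring}, in: Algebraic and Topological Theories, Kinokuniya, Tokyo, 1985.

\bibitem{Perepechko} A.~Perepechko, \emph{Flexibility of affine cones over del Pezzo surfaces of degree 4 and 5}, Funct. Anal. Appl. 47 (2013).
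\end{thebibliography}
\end{document}
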